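# The exceptional zeros of exceptional Laguerre polynomials, and the simple zeros conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate and count all exceptional zeros of exceptional Laguerre polynomials of large degree, for every real parameter and every pair of partitions. The underlying Wronskian may have multiple zeros, positive zeros, or a zero at the origin. We also settle the simple zeros conjecture of Bonneux and Kuijlaars. It fails for a dense set of parameters, but for each fixed pair of partitions the zeros are simple for all but finitely many parameters.

## 1. Introduction

Let $\lambda,\mu$ be partitions of lengths $r_1,r_2$. Put
$$r=r_1+r_2,\qquad d=|\lambda|+|\mu|,\qquad \beta=\alpha+r,\qquad n_i=\lambda_i+r_1-i,\qquad m_j=\mu_j+r_2-j.$$
Let $f_1,\dots,f_r$ be the functions $L^{(\alpha)}_{n_i}(x)$ and $e^xL^{(\alpha)}_{m_j}(-x)$. Following [BK], define
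$$\Omega=\Omega^{(\alpha)}_{\lambda,\mu}=e^{-r_2x}\operatorname{Wr}[f_1,\dots,f_r],\qquad P_n=e^{-r_2x}\operatorname{Wr}[f_1,\dots,f_r,L_s^{(\alpha)}],$$
where $s=n-d+r_1$. These polynomials have degrees $d$ and $n$, and $P_n$ is the *exceptional Laguerre polynomial*. For real $\alpha$, let $N(n)$ be the number of zeros of $P_n$ in $(0,\infty)$, counted with multiplicity. Its other zeros are called *exceptional*. A partition is *even* if $\lambda_{2i-1}=\lambda_{2i}$ for all $i$.

### Previous results

- Bonneux and Kuijlaars [BK] proved that, if $\beta>-1$, each *simple* zero $z\notin[0,\infty)$ of $\Omega$ is within $O(n^{-1/2})$ of an exceptional zero. Under the same condition they proved $N(n)\ge n-2d-r_2$. They observed numerically that a positive zero of $\Omega$ seems to attract two exceptional zeros. One-step families were treated earlier in [GMM].
- Simanek [Si] sharpened the location to $z-\sqrt{-z/n}+o(n^{-1/2})$ when $\alpha>-1$, $\lambda$ is even and all zeros of $\Omega$ are simple. He also treated the type III family.
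- For $\alpha>-1$ and $\lambda$ even, $N(n)=n-d$ for large $n$; see [BK]. For $\mu=\emptyset$ and almost every $\alpha>-1$, García-Ferrero and Gómez-Ullate [GG] showed that $\Omega$ has $\lambda_1-\lambda_2+\lambda_3-\cdots$ positive zeros.
- It is conjectured in [BK] that the zeros of $\Omega$ are simple whenever $\alpha>-1$ and $\lambda$ is even.

### New results

Let $Z$ be the set of nonzero zeros of $\Omega$. The multiplicity of $z\in Z$ is a triangular number $\nu_z(\nu_z+1)/2$ (see [DG] and Lemma 5). Let
$$\theta_\nu(v)=\sum_{j=0}^{\nu}\frac{(\nu+j)!}{2^j\,j!\,(\nu-j)!}\,v^{\nu-j}$$
be the reverse Bessel polynomial. Its zeros $\zeta_1,\dots,\zeta_\nu$ are simple and have negative real part [Gr]. For $\phi\in\mathbb R$ put
$$G_\phi(u)=e^{i(u+\phi)}\theta_\nu(-iu)+e^{-i(u+\phi)}\theta_\nu(iu).$$
If $\cos\phi\ne0$, this function has exactly $2\nu$ non-real zeros $u_1(\phi),\dots,u_{2\nu}(\phi)$ (Lemma 7). If $\cos\phi=0$, set all $u_j(\phi)=0$.

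Finally, let $\kappa=\operatorname{ord}_0\Omega$ and
$$\gamma=\begin{cases}\beta,&\alpha\notin\mathbb Z,\\ \sqrt{\beta^2+4\kappa},&\alpha\in\mathbb Z,\end{cases}\qquad \kappa_0=\kappa+\frac{\gamma-\beta}{2},\qquad e_0=\max(0,\lfloor-\gamma\rfloor).$$

**Theorem 1.** *Let $\alpha\in\mathbb R$ and $\lambda,\mu$ be arbitrary. For all large $n$, the exceptional zeros of $P_n$ are exactly the following, where $\nu=\nu_z$.*

**(a)** *For each $z\in Z\setminus(0,\infty)$: a zero of multiplicity $\nu(\nu-1)/2$ at $z$, and $\nu$ simple zeros*
$$z+\zeta_j\frac{\sqrt{-z}}{\sqrt n}-\frac{\zeta_j^2}{4n}+O(n^{-3/2}),\qquad 1\le j\le\nu,$$
*where $\operatorname{Re}\sqrt{-z}>0$.*

**(b)** *For each $z\in Z\cap(0,\infty)$: $2\nu$ simple non-real zeros*
$$z+u_j(\phi_n)\sqrt{z/n}+o(n^{-1/2}),\qquad \phi_n=2\sqrt{nz}+\tfrac\pi2(\nu+r-\alpha)-\tfrac\pi4 .$$
*Here too, $P_n$ has order exactly $\nu(\nu-1)/2$ at $z$.*

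**(c)** *A zero of multiplicity $\kappa_0$ at the origin, and $e_0$ simple zeros $(X+o(1))/(4n)$, where $X$ runs through the zeros of $X^{-\gamma/2}J_\gamma(\sqrt X)$ outside $(0,\infty)$.*

*Consequently, for all large $n$,*
$$N(n)=n-\kappa_0-e_0-\sum_{z\in Z\setminus(0,\infty)}\frac{\nu_z(\nu_z+1)}2-2\sum_{z\in Z\cap(0,\infty)}\nu_z. \tag{1}$$

Since $\theta_1(v)=v+1$, the case $\nu=1$ of (a) contains and refines the results of [BK] and [Si] on exceptional Laguerre zeros. Part (b) proves the numerical observation of [BK].

**Theorem 2.**

**(a)** *For any $\lambda,\mu$, the polynomial $\Omega^{(\alpha)}_{\lambda,\mu}$ has only simple zeros, except for at most $d(d-1)$ values $\alpha\in\mathbb C$. These values are algebraic.*

**(b)** *For any $\lambda$, the set of $\alpha$ for which some $\Omega^{(\alpha)}_{\lambda,(l,1)}$ has a triple zero is dense in $(-1,\infty)$.*

So the conjecture holds for every transcendental $\alpha$, even without its hypotheses, and it fails for every even $\lambda$. One explicit counterexample follows from an example in [BK] and the duality (2) below:
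$$\Omega^{(5)}_{\emptyset,(3,1)}(x)=-\tfrac18(x+6)^3(x+14).$$
Thus multiple zeros occur even for complete orthogonal families. Theorem 2 does not decide Veselov's analogous conjecture for Hermite Wronskians, which concerns half-integer $\alpha$.

**Theorem 3.** *Let $\alpha>-1$, and suppose that the positive zeros of $\Omega$ are simple. (By Theorem 2 this excludes only finitely many $\alpha$.) Then $\Omega$ has exactly $\lambda_1-\lambda_2+\lambda_3-\cdots$ positive zeros, and for all large $n$*
$$N(n)=n-|\mu|-2(\lambda_1+\lambda_3+\lambda_5+\cdots).$$

Section 3 proves Theorem 2(a). Sections 4–6 prove Theorem 1. Section 7 proves Theorems 3 and 2(b).

## 2. Preliminaries

We use the following facts from [D] and [BK]. The polynomial $\Omega$ lies in $\mathbb Q[\alpha,x]$, and its leading coefficient in $x$ is a nonzero constant. Moreover
$$\Omega^{(\alpha)}_{\lambda,\mu}(x)=\pm\Omega^{(\alpha)}_{\mu,\lambda}(-x),\qquad P_n=\pm\Omega^{(\alpha)}_{(n-d,\lambda_1,\lambda_2,\dots),\mu}\quad(n\text{ large}). \tag{2}$$

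Put $a_i=-n_i$ for $i\le r_1$, and $a_{r_1+j}=\alpha+1+m_j$. If $\alpha$ is not a negative integer, Kummer's transformation gives
$$f_i(x)=f_i(0)\sum_{j\ge0}\frac{(a_i)_j}{j!\,(\alpha+1)_j}x^j,\qquad \mathcal Lf_i=a_if_i,\qquad \mathcal L=x\partial^2+(\alpha+1-x)\partial. \tag{3}$$

The next lemma is essentially known; compare [D] and [MR].

**Lemma 4.** *The polynomial $\Omega(\alpha,0)$ vanishes only at negative integers. If $F(\alpha,x)$ is a nonconstant factor of $\Omega(\alpha,x)$, then $F(\alpha,0)$ is nonconstant.*

*Proof.* By (3) and Vandermonde's determinant,
$$\Omega(\alpha,0)=\frac{\prod_i f_i(0)\,\prod_{i<j}(a_j-a_i)}{\prod_{j<r}(\alpha+1)_j}. \tag{4}$$
Since $L_m^{(\alpha)}(0)=(\alpha+1)_m/m!$, the first claim follows. Also, (4) has degree $\sum n_i+\sum m_j+r_1r_2-\binom r2=d$.

Write $f_i=e^{\varepsilon_ix}R_i$ with $\varepsilon_i\in\{0,1\}$. Then
$$\Omega=\prod_{i<j}(\partial_j+\varepsilon_j-\partial_i-\varepsilon_i)\prod_iR_i(x_i)\Big|_{x_1=\dots=x_r=x}.$$
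The polynomial $L_m^{(\alpha)}(x)$ has total degree $m$ in $(\alpha,x)$, and each factor with $\varepsilon_i=\varepsilon_j$ lowers the total degree. So $\Omega$ has total degree at most $d=\deg\Omega(\alpha,0)$. Hence every factor satisfies $\deg F(\alpha,0)=\deg F$. ∎

### The Schrödinger equation

Put $x=t^2$ and $k^2=4s+2\alpha+2$, so that $k=2\sqrt n+O(n^{-1/2})$. The function $\varphi=t^{\alpha+1/2}e^{-t^2/2}L_s^{(\alpha)}(t^2)$ solves
$$-\varphi''+V_0\varphi=k^2\varphi,\qquad V_0=t^2+(\alpha^2-\tfrac14)t^{-2}. \tag{5}$$
Let $\varphi_i=t^{\alpha+1/2}e^{-t^2/2}f_i(t^2)$ and
$$\mathcal Ay=\operatorname{Wr}[\varphi_1,\dots,\varphi_r,y]\big/\operatorname{Wr}[\varphi_1,\dots,\varphi_r].$$
This is a monic differential operator of order $r$, independent of $n$. Its coefficients are rational, with poles only at zeros of $t\,\Omega(t^2)$.

By the Darboux–Crum theorem [C], $\mathcal A$ maps solutions of (5) to solutions of
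$$-\psi''+V\psi=k^2\psi,\qquad V=t^2+2(r_1-r_2)+\frac{\beta^2-\frac14}{t^2}-2\frac{d^2}{dt^2}\log\Omega(t^2). \tag{6}$$
(If two of the $a_i$ coincide, this follows by continuity in $\alpha$.) In particular, (6) has the solution
$$\psi_n=\mathcal A\varphi=2^rt^{\beta+1/2}e^{-t^2/2}\,\frac{P_n(t^2)}{\Omega(t^2)}. \tag{7}$$

**Lemma 5.** *Let $z=t_0^2\neq0$. Then $\operatorname{ord}_z\Omega=\nu(\nu+1)/2$ for an integer $\nu\ge0$, and every nonzero meromorphic solution of (6) has order $-\nu$ or $\nu+1$ at $t_0$. Hence*
$$\operatorname{ord}_zP_n\in\{\nu(\nu-1)/2,\ (\nu+1)(\nu+2)/2\}.$$

*Proof.* If $m=\operatorname{ord}_z\Omega$, then $V=2m(t-t_0)^{-2}+O(1)$. The order $j$ of a meromorphic solution therefore satisfies $j(j-1)=2m$. Such a solution exists by (7). ∎

## 3. Proof of Theorem 2(a)

The discriminant of $\Omega$ in $x$ lies in $\mathbb Q[\alpha]$. It has degree at most $d(d-1)$, because $\Omega$ has total degree $d$. We must show that it is not identically zero. We do this by studying zeros that coalesce at the origin, a phenomenon investigated in [CD] and [MR].

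Suppose that $F^2$ divides $\Omega$, with $F\in\mathbb C[\alpha,x]$ nonconstant. By Lemma 4, $F(\alpha,0)$ is a nonzero polynomial that vanishes at a negative integer $-b$. Put $\alpha=-b+\epsilon$, and work over the field of Puiseux series in $\epsilon$. The product of the roots of $F$ has positive finite valuation. Hence $\Omega$ has a multiple root
$$x=c\,\epsilon^{\sigma_0}+\cdots,\qquad c\ne0,\quad \sigma_0>0. \tag{8}$$

**Step 1: limit spaces.** For an $r$-element set $K$ of nonnegative integers, put $\|K\|=\sum_{j\in K}j$ and $q(K)=\#\{j\in K:j\ge b\}$. Let $K^0=\{0,\dots,r-1\}$ and $q_0=q(K^0)$.

In the matrix of Taylor coefficients of $f_1,\dots,f_r$, divide the minor with columns $K$ by the minor with columns $K^0$. By (3) the quotient is
$$\frac{\det[(a_i)_j]_{j\in K}}{\det[(a_i)_j]_{j\in K^0}}\cdot\frac{\prod_{j\in K^0}j!\,(\alpha+1)_j}{\prod_{j\in K}j!\,(\alpha+1)_j}.$$
Let $w(K)\in\mathbb Z\cup\{\infty\}$ be its valuation. The first factor is a polynomial in $\alpha$, since its denominator is the Vandermonde determinant of the $a_i$. Also, $(\alpha+1)_j$ has valuation $1$ if $j\ge b$, and $0$ otherwise. Therefore
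$$w(K)\ge q_0-q(K)\ge-r. \tag{9}$$

For rational $\sigma>0$, call $K$ a *minimizer* if it minimizes $w(K)+\sigma\|K\|$. There are finitely many minimizers. Choose one, and take the basis $g_1,\dots,g_r$ of the span of the $f_i(\epsilon^\sigma X)$ whose coefficient matrix is the identity on those columns. By Cramer's rule, all coefficients of the $g_i$ have nonnegative valuation, and only finitely many have valuation zero.

Setting $\epsilon=0$ gives an $r$-dimensional space $W_\sigma\subset\mathbb C[X]$, whose nonzero maximal minors correspond exactly to the minimizers. The span of the $g_i$ is invariant under $\epsilon^\sigma\mathcal L$. The matrix of this operator has entries of nonnegative valuation, as one reads off from the chosen columns. So $W_\sigma$ is invariant under
$$D=X\partial_X^2+(1-b)\partial_X,\qquad DX^j=j(j-b)X^{j-1}.$$

Finally, $e^{-r_2\epsilon^\sigma X}\operatorname{Wr}[g_1,\dots,g_r]$ is a scalar multiple of $\Omega(\epsilon^\sigma X)$, and it reduces at $\epsilon=0$ to the Wronskian of $W_\sigma$. By (8), *the Wronskian of $W_{\sigma_0}$ has a multiple nonzero root*. We show that this is impossible.

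**Step 2: invariant spaces.** Write $\mathbb C[X]=A\oplus B$, where $A=\operatorname{span}\{X^j:j<b\}$ and $B=X^b\mathbb C[X]$. Both summands are $D$-invariant. Their finite-dimensional invariant subspaces are the spans $A_p$ and $B_q$ of their first $p$ and first $q$ monomials.

Let $W_\sigma\cap A=A_{p'}$ and $W_\sigma\cap B=B_q$, and let the projections of $W_\sigma$ be $A_p$ and $B_{q'}$. Then $p+q=p'+q'=r$. Put
$$h=p-p'=q'-q,\qquad \delta=b+q-p'\ge h.$$
Modulo $A_{p'}\oplus B_q$, the space $W_\sigma$ is the graph of an isomorphism $A_p/A_{p'}\to B_{q'}/B_q$ commuting with $D$. This map preserves the kernels of the powers of $D$, so it is triangular. Thus $W_\sigma$ has a basis consisting of the monomials in $A_{p'}\oplus B_q$ and the polynomials
$$X^i+\sum_{j=p'}^{i}c_{ij}X^{j+\delta}\qquad(p'\le i<p),\qquad c_{ii}\ne0. \tag{10}$$

Let $K_q$ be the set of integers in $[0,r-q)\cup[b,b+q)$. By (10), $K_q$ is the unique minimizer with least $\|K\|$, and $K_{q'}$ is the unique minimizer with greatest $\|K\|$. We have $\|K_{q'}\|-\|K_q\|=h\delta$.

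**Step 3: $c_{ij}=0$ for $j<i$.** The concave function $\sigma\mapsto\min_K(w(K)+\sigma\|K\|)$ has finitely many corners in $[\sigma_0,\infty)$. They are the values of $\sigma$ with $h>0$. Just to the right of a corner the minimizer is $K_q$, and just to the left it is $K_{q'}$.

We pass through the corners in decreasing order, and show that these minimizers satisfy $w(K)=q_0-q(K)$. For large $\sigma$ the minimizer is $K^0$, and the equality holds. Suppose that it holds for $K_q$ at some corner. By (9),
$$\sigma h\delta=w(K_q)-w(K_{q'})\le h. \tag{11}$$
If $c_{ij}\neq0$, replacing $i$ by $j+\delta$ in $K_q$ gives another minimizer. So $\sigma(j+\delta-i)$ is an integer, where $0<j+\delta-i\le\delta$.

Taking $j=i$ gives $\sigma\delta\ge1$. Hence $\sigma\delta=1$ and (11) is an equality, which continues the induction. It also follows that $c_{ij}=0$ for $j<i$.

**Step 4: total positivity.** Take $\sigma=\sigma_0$. If $h=0$, the Wronskian is a monomial, a contradiction. So let $h>0$ and $c_i=c_{ii}$. Invariance under $D$ gives
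$$c_i\,(i+\delta)(i+\delta-b)=c_{i-1}\,i(i-b)\qquad(p'<i<p).$$
Thus $c_i/c_{i-1}<0$.

Let $\omega(y)=\prod_{l\in K_q}(y-l)$, and let $\Lambda_l(y)=\omega(y)/(\omega'(l)(y-l))$ be the Lagrange polynomials. In the Wronskian we may replace $1,\partial_X,\dots,\partial_X^{r-1}$ by the operators $\Lambda_l(X\partial_X)$, $l\in K_q$. This changes it only by a nonzero constant and a power of $X$. Up to such a factor, the Wronskian is therefore
$$\det(I+X^\delta\mathsf M),\qquad \mathsf M=\left[\frac{c_i\,\omega(i+\delta)}{\omega'(l)\,(\delta+i-l)}\right]_{p'\le i,l<p}.$$

We have $\omega(i+\delta)>0$, and $\omega'(l)$ alternates in sign. So $\mathsf M$ is similar to a nonzero multiple of $\mathsf{DC}$, where $\mathsf D$ is a positive diagonal matrix and $\mathsf C=[1/(\delta+i-l)]$.

Let $\mathsf J$ be the permutation matrix reversing the indices. Then $\mathsf{CJ}=[1/(\delta-h+1+i+l)]_{0\le i,l<h}$. All its minors are positive, by Cauchy's determinant formula. The same holds for $\mathsf{JC}=\mathsf J(\mathsf{CJ})\mathsf J$, and hence for
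$$(\mathsf{DC})^2=\mathsf D\,(\mathsf{CJ})\,(\mathsf{JDJ})\,(\mathsf{JC}).$$
A matrix with all minors positive has distinct positive eigenvalues [GK]. So $\mathsf M$ has distinct nonzero eigenvalues, and $\det(I+X^\delta\mathsf M)$ has only simple roots. This contradicts Step 1. ∎

## 4. Zeros near a nonzero point

From now on $\alpha$ is real. Fix $z=t_0^2\ne0$ and let $\nu$ be as in Lemma 5. We allow $\nu=0$. Let $\Delta$ be a small disc about $t_0$ whose closure contains no other zero of $t\,\Omega(t^2)$, and put $\tau=t-t_0$.

**Lemma 6.** *Let $\psi$, depending on $k\to\infty$, be a meromorphic solution of (6) in $\Delta$. Suppose that $\psi=e^{ikt}(1+O(1/k))$ locally uniformly in $\Delta\setminus\{t_0\}$. Then, for large $k$,*
$$\psi=e^{ikt}\,U(\tau)\prod_{j=1}^\nu\Big(1-\frac{\tau_j}{\tau}\Big),\qquad \tau_j=\frac{i\zeta_j}{k}+O(k^{-3}),$$
*where $U$ is holomorphic and $U=1+O(1/k)$ locally uniformly in all of $\Delta$.*

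*Proof.* By the argument principle, $\psi$ eventually has equally many zeros and poles inside any fixed circle about $t_0$ in $\Delta$. By Lemma 5 it therefore has a pole of order $\nu$ at $t_0$, and $\nu$ simple zeros $\tau_j\to0$. Define $U$ by the stated formula. Then $U\to1$ locally uniformly, by the maximum principle. For $\nu=0$ that principle gives the whole lemma, so let $\nu\ge1$.

Put $v=-ik\tau$, $v_j=-ik\tau_j$ and $p(v)=\prod_j(v-v_j)=\sum_lp_lv^{\nu-l}$. Let
$$Bp=vp''-2(v+\nu)p'+2\nu p.$$
Then $\deg Bp<\nu$, and $B\theta_\nu=0$. By (6), $\psi''$ vanishes at each zero of $\psi$. This says that
$$Bp(v_j)=2\eta_jv_jp'(v_j),\qquad \eta_j=\frac{U'(\tau_j)}{ik\,U(\tau_j)}.$$
By Lagrange interpolation, $Bp=2\sum_j\eta_jv_j\,p(v)/(v-v_j)$.

Let $\eta=\max|\eta_j|$, which tends to $0$, and let $R=\max(1,|v_1|,\dots,|v_\nu|)$. Comparing coefficients gives
$$2l\,p_l-(\nu-l+1)(\nu+l)\,p_{l-1}=O(\eta R^l)\qquad(1\le l\le\nu).$$
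So $p_l$ differs from the corresponding coefficient of $\theta_\nu$ by $O(\eta R^l)$. The root bound $|v_j|\le2\max_{l\ge1}|p_l|^{1/l}$ now gives $R=O(1)+O(\eta^{1/\nu}R)$. Hence $R=O(1)$.

It follows that $\tau_j=O(1/k)$, so $U=1+O(1/k)$ by the maximum principle. Then $\eta=O(k^{-2})$, and $p=\theta_\nu+O(k^{-2})$ coefficientwise. Since the $\zeta_j$ are simple, $v_j=\zeta_j+O(k^{-2})$. ∎

### 4.1 The case $z\notin[0,\infty)$

Choose $t_0=-i\sqrt{-z}$. Perron's formula [Sz, Theorem 8.22.3] states, for every real $\alpha$, that
$$L_s^{(\alpha)}(x)=\frac{s^{\alpha/2-1/4}}{2\sqrt\pi}\,e^{x/2}(-x)^{-\alpha/2-1/4}e^{2\sqrt{-sx}}\big(1+O(s^{-1/2})\big)$$
locally uniformly off $[0,\infty)$. So in $\Delta$, $\varphi$ is a constant multiple of $e^{ikt}(1+O(1/k))$. By Cauchy's estimates, a multiple of $\psi_n=\mathcal A\varphi$ satisfies the hypothesis of Lemma 6.

Thus $P_n$ has order $\nu(\nu-1)/2$ at $z$. Its only other zeros in a fixed neighbourhood of $z$ are
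$$(t_0+\tau_j)^2=z+\frac{2\zeta_j\sqrt{-z}}{k}-\frac{\zeta_j^2}{k^2}+O(k^{-3}).$$
These are the zeros in Theorem 1(a).

### 4.2 The model function

**Lemma 7.** *If $\cos\phi\ne0$, all zeros of $G_\phi$ are simple and exactly $2\nu$ are non-real. If $\cos\phi=0$, then $0$ is a zero of order $2\nu+1$, and all other zeros are real and simple.*

*Proof.* The functions $u^{-\nu}e^{\pm iu}\theta_\nu(\mp iu)$ solve $-y''+\nu(\nu+1)u^{-2}y=y$. So the nonzero zeros of $G_\phi$ are simple, and its order at $0$ is $0$ or $2\nu+1$. Also $G_\phi(0)=2\theta_\nu(0)\cos\phi$.

For real $u$, let $\chi(u)$ be the continuous argument of $e^{iu}\theta_\nu(-iu)$ with $\chi(0)=0$. Constancy of the Wronskian gives $\chi'=u^{2\nu}/|\theta_\nu(iu)|^2$, so $\chi$ is strictly increasing. Since $\operatorname{Re}\zeta_j<0$, we have $\chi(u)=u\mp\nu\pi/2+o(1)$ as $u\to\pm\infty$.

Consider the square with centre $\nu\pi/2-\phi$ and side $2M\pi$, for a large integer $M$. The real zeros of $G_\phi$ are given by $\cos(\chi+\phi)=0$, so the square contains $2M-\nu$ distinct real zeros. On the other hand,
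$$G_\phi(u)=u^\nu\Big(2\cos(u+\phi-\nu\pi/2)+O\big(e^{|\operatorname{Im}u|}/|u|\big)\Big).$$
By Rouché's theorem the square contains $2M+\nu$ zeros, counted with multiplicity. Both claims follow. ∎

### 4.3 The case $z>0$

Take $t_0=\sqrt z$, and let $t_*$ be the highest point of $\overline\Delta$. Consider
$$g(t)=1+\int_{t_*}^t\frac{1-e^{-2ik(t-\xi)}}{2ik}\,V_0(\xi)g(\xi)\,d\xi .$$
On straight segments from $t_*$ the kernel is $O(1/k)$. So there is a holomorphic solution $g=1+O(1/k)$, and $\varphi_+=e^{ikt}g$ solves (5).

Write $f^*(t)=\overline{f(\bar t)}$. Since $\varphi$ is real, $\varphi=c\varphi_++\bar c\varphi_+^*$ for some constant $c$. Fejér's formula [Sz, Theorem 8.22.1] gives, for real $t\in\Delta$,
$$\varphi=\pi^{-1/2}s^{\alpha/2-1/4}\big(\cos(kt-\tfrac{\alpha\pi}2-\tfrac\pi4)+O(1/k)\big).$$
Evaluating at two points $\pi/(2k)$ apart shows that $\arg c=-\frac{\alpha\pi}2-\frac\pi4+O(1/k)$.

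The function $\psi_+=(ik)^{-r}\mathcal A\varphi_+$ satisfies the hypothesis of Lemma 6. Put
$$E_n(u)=\frac{i^rc}{|c|}\,u^\nu\psi_+(t_0+u/k),\qquad H_n=E_n+E_n^*.$$
Then $H_n(u)$ is a positive multiple of $u^\nu\psi_n(t_0+u/k)$. By Lemma 6, locally uniformly in $u$,
$$E_n(u)=e^{i(u+\phi_n)}\theta_\nu(-iu)+O(1/k),\qquad H_n=G_{\phi_n}+O(1/k). \tag{12}$$

**Non-real zeros have $\tau=O(1/k)$.** At a non-real zero of $\psi_n$ we have $|\psi_+(t_0+\tau)|=|\psi_+(t_0+\bar\tau)|$. But in a fixed smaller disc, for $|\tau|\ge C/k$ with $C$ large, Lemma 6 gives
$$\begin{aligned}\log\left|\frac{\psi_+(t_0+\tau)}{\psi_+(t_0+\bar\tau)}\right|&=-2k\operatorname{Im}\tau+\log\left|\frac{U(\tau)}{U(\bar\tau)}\right|+\sum_j\log\left|\frac{\tau-\tau_j}{\bar\tau-\tau_j}\right|\\&=-2k\operatorname{Im}\tau\,\big(1+o(1)+O(1/C)\big).\end{aligned}$$
This is nonzero, which proves the claim. It therefore suffices to study $H_n$ in a large fixed disc. We need the following fact, which is proved in Section 5.

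**Proposition 8.** *If $\nu\ge1$, then $\operatorname{ord}_zP_n=\nu(\nu-1)/2$ for all large $n$. Equivalently, $H_n(0)\ne0$.*

By this proposition and Lemma 5, the zeros of $H_n$ in the disc are simple for large $n$. Pass to a subsequence on which $\phi_n\to\phi$ modulo $2\pi$. By (12) and Hurwitz's theorem, each simple zero of $G_\phi$ attracts exactly one zero of $H_n$. By conjugation symmetry, that zero is real exactly when its limit is real.

If $\cos\phi=0$, there are also $2\nu+1$ zeros tending to $0$. We claim that exactly one of them is real. The Wronskian of $\psi_+^*$ and $\psi_+$ is constant, so on the real axis $\operatorname{Im}(\overline{\psi_+}\psi_+')=k+O(1)>0$. Hence $\arg E_n$ is strictly increasing, and it increases by at least $\pi$ between two real zeros of $H_n$. By (12), two such zeros cannot both tend to $0$. Since $2\nu+1$ is odd, the claim follows.

In every case, $H_n$ has exactly $2\nu$ non-real zeros in the disc, and they tend to the $u_j(\phi)$. The same argument, applied to $G_{\phi'}$ with $\phi'\to\phi$, shows that the multiset $\{u_j(\phi)\}$ is continuous in $\phi$. So along the full sequence the non-real zeros are $u_j(\phi_n)+o(1)$. Since $(t_0+u/k)^2=z+u\sqrt{z/n}+O(1/n)$, they give the zeros in Theorem 1(b).

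## 5. Proof of Proposition 8

If $\alpha$ is transcendental, then $P_n$ has only simple zeros, by (2) and Theorem 2(a). This excludes the larger order in Lemma 5.

Now let $\alpha$ be algebraic. Then $\mathbb K=\mathbb Q(\alpha,z)$ is a number field. Write $L_j=L_j^{(\alpha)}(z)$ and $\mathbf w_s=(L_s,L_{s-1})$. Laguerre's equation and the identity $z\,(L_s^{(\alpha)})'(z)=sL_s-(s+\alpha)L_{s-1}$ show that $\mathbf w_s\neq0$. With $m=\nu(\nu-1)/2$, they also give
$$P_n^{(m)}(z)=A(s)L_s+B(s)L_{s-1}$$
for fixed polynomials $A,B\in\mathbb K[s]$. The $\phi_n$ are dense modulo $2\pi$, so (12) shows that the left side is nonzero for infinitely many $n$. Thus $A$ and $B$ are not both zero.

For a place $v$ of $\mathbb K$, let $|\cdot|_v$ extend the standard absolute value on $\mathbb Q$, and let $\|\cdot\|_v$ be the maximum norm. By the product formula, the height
$$h(\mathbf w)=\sum_v[\mathbb K_v:\mathbb Q_v]\log\|\mathbf w\|_v$$
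is invariant under scaling. If $P_n^{(m)}(z)=0$ and $s$ is large, then $\mathbf w_s$ is proportional to $(-B(s),A(s))$, so $h(\mathbf w_s)=O(\log s)$. It therefore suffices to prove
$$h(\mathbf w_s)/s\to\infty. \tag{13}$$

Fix an integer $s_0>|\alpha|$. Choose a finite set $\Sigma$ of places, containing the archimedean ones, outside which $|\alpha|_v\le1$ and $|z|_v=\|\mathbf w_{s_0}\|_v=1$. We use the recurrence
$$(j+\alpha)L_{j-1}=(2j+\alpha+1-z)L_j-(j+1)L_{j+1}. \tag{14}$$

*Case 1: $v\in\Sigma$.* We claim that $\log\|\mathbf w_s\|_v\ge-O(s)$. For archimedean $v$, (14) gives $\|\mathbf w_j\|_v\le C\|\mathbf w_{j+1}\|_v$ for $j\ge s_0$, which is enough.

For finite $v$, it gives $\|\mathbf w_j\|_v\le C|j+\alpha|_v^{-1}\|\mathbf w_{j+1}\|_v$. Let $j_0$ minimize $|j+\alpha|_v$ over $s_0\le j<s$. Then $|j+\alpha|_v\ge|j-j_0|_v$ in this range, and $|j_0+\alpha|_v\ge s^{-O(1)}$ by the product formula. So
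$$\prod_{s_0\le j<s}|j+\alpha|_v\ge s^{-O(1)}|s!|_v\ge e^{-O(s)},$$
which proves the claim.

*Case 2: $v\notin\Sigma$, and $\alpha$ is not congruent modulo $v$ to a rational integer.* Every $j+\alpha$ is a unit, so (14) gives $\|\mathbf w_s\|_v\ge1$.

*Case 3: $v\notin\Sigma$, and $\alpha\equiv\alpha'$ modulo $v$ with $\alpha'\in\mathbb Z$.* We use a congruence familiar from irreducibility proofs such as [FL]. The numbers $\ell_j=(-1)^jj!\,L_j$ are $v$-integral, and
$$\ell_j\equiv\sum_{i=0}^j(-1)^i\,i!\binom ji\binom{j+\alpha'}{i}z^{j-i}.$$
If $j(j+\alpha)\equiv0$, all terms with $i\ge1$ vanish, so $\ell_j\equiv z^j\not\equiv0$. Now
$$\ell_{j+1}=(z-2j-\alpha-1)\ell_j-j(j+\alpha)\ell_{j-1}.$$
So $\ell_{j+1}\equiv\ell_j\equiv0$ would imply $\ell_{j-1}\equiv0$, and eventually $\ell_0\equiv0$, which is false. Hence one of $\ell_s,\ell_{s-1}$ is a unit. If $v$ lies over $p$, we obtain
$$\log\|\mathbf w_s\|_v\ge-\log|(s-1)!|_v\ge\Big\lfloor\frac{s-1}p\Big\rfloor\log p.$$

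Case 3 includes all primes of residue degree one outside $\Sigma$. The sum of $1/p$ over these primes diverges, because the Dedekind zeta function has a pole at $1$. Adding the three cases gives (13). ∎

## 6. End of the proof of Theorem 1

### 6.1 The origin

Near $0$ we have
$$V=(\beta^2+4\kappa-\tfrac14)t^{-2}+\sum_{i\ge0}\rho_it^{2i},$$
where the series converges and does not depend on $n$. By (7), $\psi_n$ is a multiple of $t^{\gamma_n+1/2}g_n(t^2)$, where
$$g_n(x)=\sum_{j\ge0} b_jx^j,\qquad b_0=1,\qquad \gamma_n=\beta+2(\operatorname{ord}_0P_n-\kappa).$$
Equation (6) gives $\gamma_n^2=\beta^2+4\kappa$ and
$$4j(j+\gamma_n)\,b_j=-k^2b_{j-1}+\sum_{i<j}\rho_i\,b_{j-1-i}. \tag{15}$$

If $\alpha\notin\mathbb Z$, then $\kappa=0$ by Lemma 4, and $\gamma_n-\beta\in2\mathbb Z$ forces $\gamma_n=\beta$.

If $\alpha\in\mathbb Z$, then $\gamma_n=\pm\gamma$ is an integer. Suppose that $\gamma_n=-\gamma<0$. For $j<\gamma$, (15) expresses $b_j$ as a fixed polynomial in $k^2$ of exact degree $j$. At $j=\gamma$, it says that a fixed polynomial of exact degree $\gamma$ vanishes at $k^2$. This is impossible for large $n$.

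So $\gamma_n=\gamma$ and $\operatorname{ord}_0P_n=\kappa_0$ for large $n$. Note that $\gamma$ is never a negative integer.

Put $\tilde b_j=b_jk^{-2j}$. By (15), $\tilde b_j\to(-1/4)^j/(j!\,(\gamma+1)_j)$. Fix $T\ge1$. For large $k$ we have $\sum_i|\rho_i|(T/k^2)^{i+1}\le1$, and then
$$|\tilde b_j|T^j\le\frac{T+1}{4j\,|j+\gamma|}\,\max_{i<j}|\tilde b_i|T^i .$$
Thus $|\tilde b_j|T^j$ is bounded uniformly in $j$ and $k$. Consequently
$$g_n(X/k^2)\to2^\gamma\,\Gamma(\gamma+1)\,X^{-\gamma/2}J_\gamma(\sqrt X) \tag{16}$$
locally uniformly in $\mathbb C$.

The zeros of the limit are simple, and infinitely many are positive. By the theorems of Lommel and Hurwitz on Bessel zeros [W, §§15.25, 15.27], exactly $e_0$ of them lie outside $(0,\infty)$. So for each large fixed $C$, the exceptional zeros in $|x|\le C/n$ are eventually those in Theorem 1(c).

### 6.2 There are no other exceptional zeros

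Let $Y_n$ be the set of exceptional zeros not listed in Theorem 1. It is closed under conjugation. Suppose that it is nonempty for infinitely many $n$, and restrict to these $n$.

Choose any $w=w_n\in Y_n$. By Section 4, including the case $\nu=0$, the point $w$ eventually leaves every compact subset of $\mathbb C\setminus\{0\}$. By Section 6.1, $n|w|\to\infty$. By (16), the number $M_n$ of zeros of $P_n$ in $(0,|w|)$ then tends to infinity.

The zero $w$ is simple by Lemma 5, and $\psi_n''(\sqrt w)=0$. With (7), this gives the Stieltjes relation
$$\sum_{\xi\ne w}\frac1{w-\xi}=\frac12-\frac{\beta+1}{2w}+\frac{\Omega'(w)}{\Omega(w)},$$
where $\xi$ runs over the zeros of $P_n$ with multiplicity. Moving the listed zeros to the right side gives
$$\sum_{\xi>0}\frac1{w-\xi}+\sum_{\xi\in Y_n\setminus\{w\}}\frac1{w-\xi}=\frac12+S_n. \tag{17}$$

Here $S_n$ is a sum of boundedly many terms $c_\xi/(w-\xi)$. The coefficients $c_\xi=c_{\bar\xi}$ are real and bounded, and $|w-\xi|\ge|w|/2$ for large $n$. Pairing conjugate terms gives
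$$S_n=O(1/|w|),\qquad \operatorname{Im}S_n=O\big(|\operatorname{Im}w|/|w|^2\big).$$

If $Y_n\not\subset\mathbb R$, choose $w$ with the largest imaginary part. Every term on the left of (17) then has nonpositive imaginary part. At least $M_n$ terms have imaginary part at most $-\operatorname{Im}w/(4|w|^2)$. This contradicts the bound on $\operatorname{Im}S_n$.

If $Y_n\subset\mathbb R$, choose $w=\min Y_n<0$. The left side of (17) is at most $-M_n/(2|w|)$, which contradicts the bound on $S_n$.

So $Y_n$ is empty for large $n$, and Theorem 1 is proved. ∎

## 7. Proofs of Theorems 3 and 2(b)

### Proof of Theorem 3

Let $p$ be the number of positive zeros of $\Omega$, and let $\operatorname{alt}(\lambda)=\lambda_1-\lambda_2+\cdots$. We first show that, whenever $\alpha>-1$ and these zeros are simple,
$$p\ge\operatorname{alt}(\lambda). \tag{18}$$
We use orthogonality along a contour, as in [DP] and [HHV]. The link between real poles and negative squares goes back to Grinevich and Novikov [GN].

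Let $\mathcal A_j$ be the operator $\mathcal A$ built from $\varphi_1,\dots,\varphi_j$ only, and let $\mathcal H_j$ be the corresponding Schrödinger operator. Crum's factorization reads
$$\mathcal A_j=T_j\mathcal A_{j-1},\qquad T_j^\dagger T_j=\mathcal H_{j-1}-(2\alpha+2-4a_j),$$
where $T_j$ has order one and $T_j^\dagger$ is its formal adjoint. By (4), applied to $f_1,\dots,f_j$, the function $\mathcal A_j\varphi$ is $t^{\alpha+j+1/2}e^{-t^2/2}$ times a rational function that is regular at $0$.

Let $\mathcal C$ be the positive half-line, with small detours around the positive poles of the $T_j$. Integrate by parts $r$ times along $\mathcal C$. The boundary terms vanish, because they are $O(t^{2\alpha+2j})$ at $0$ with $j\ge1$, and they decay at infinity. For all admissible degrees $n,n'$ we get
$$\int_{\mathcal C}\psi_n\psi_{n'}\,dt=\delta_{nn'}\,4^r\prod_{j=1}^r(s+a_j)\int_0^\infty\varphi^2\,dt .$$

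The product has the sign of $\prod_i(s-n_i)$. It is therefore negative for exactly $\operatorname{alt}(\lambda)$ integers $s\ge0$. So $\int_{\mathcal C}\psi^2\,dt$ is negative definite on a real space of dimension $\operatorname{alt}(\lambda)$.

Functions in this space have at most simple poles at $p$ fixed positive points. If $p<\operatorname{alt}(\lambda)$, some nonzero $\psi$ in the space has no positive pole. Then $\int_{\mathcal C}\psi^2\,dt=\int_0^\infty\psi^2\,dt>0$, a contradiction. This proves (18).

For $\alpha>-1$ we have $\kappa=\kappa_0=e_0=0$, so (1) gives $N(n)=n-d-p$. By Proposition 8 and Lemma 5, the positive zeros of $P_n$ are simple for large $n$. By (2) we may apply (18) to $P_n$ itself, which gives
$$N(n)\ge n-d-\operatorname{alt}(\lambda).$$
Hence $p=\operatorname{alt}(\lambda)$, and the formula for $N(n)$ follows. ∎

### Proof of Theorem 2(b)

Let $I\subset(-1,\infty)$ be an open interval. Take $\Omega$ and $P_n$ for the pair of partitions $((1),\lambda)$. By Theorem 2(a), we may shrink $I$ so that $\Omega$ has simple zeros for all $\alpha\in I$.

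By Theorem 3, $\Omega$ has exactly one positive zero $z(\alpha)$. This zero depends continuously on $\alpha$. It is nonconstant, since by Lemma 4 the polynomial $\Omega(\alpha,x)$ has no factor $x-z$ with $z$ constant. So we can choose $\alpha_1,\alpha_2\in I$ with $\sqrt{z(\alpha_1)/z(\alpha_2)}$ irrational.

By (7) and (12), $P_n(z(\alpha_i))$ has the sign of
$$\Omega'(z(\alpha_i))\,\big(\cos\phi_n(\alpha_i)+o(1)\big).$$
Since $\sqrt{n+1}-\sqrt n\to0$, Kronecker's theorem shows that the pairs $(\phi_n(\alpha_1),\phi_n(\alpha_2))$ are dense modulo $2\pi$. So the two signs differ for some large $n$.

For this $n$, $P_n(z(\alpha))=0$ at some $\alpha\in I$. By Lemma 5 with $\nu=1$, this zero is triple. By (2), $P_n(-x)=\pm\Omega^{(\alpha)}_{\lambda,(l,1)}(x)$ with $l=n-|\lambda|-1$. ∎
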